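# Mode locking decides undamped signal propagation in a one-way coupled network of monotone bistable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an infinite chain of bistable maps with linear one-way coupling, driven at its first unit by a periodic signal and Gaussian noise. Simulations of finite chains suggest that the signal travels without damping at every coupling above a threshold. For sigmoidal maps that increase on the range of the motion, we prove that the true condition is mode locking of the front velocity. Without locking, the response amplitude tends to zero along the chain for every signal and every nonzero noise intensity. With locking, a suitable subthreshold signal is amplified and carried to arbitrary distance. Consequently, propagation is damped at uncountably many couplings above the threshold. The result covers the hyperbolic tangent map and an open region of parameters of the Bellows map.

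**Keywords:** one-way coupling, stochastic resonance, mode locking, coarsening, Bellows map.

## I. Introduction

In stochastic resonance, noise enables a bistable system to follow a signal too weak to switch it [1]. One-way coupling can carry the resulting switches to distant units, and signal transmission has been studied in several chains of this kind [2–4].

Rajamani and Rajasekar [5] simulated 400 Bellows maps $F(x)=rx/(1+x^2)$ with $r=2$, applying signal and noise to the first map. They found undamped propagation above a critical coupling and amplification at larger couplings. They expected similar behaviour for other bistable units. A finite simulation, however, cannot distinguish an undamped signal from one that decays very slowly.

There is a reason to expect slow decay. Each switch travels as a front, and opposite fronts attract each other weakly, as is known for reaction–diffusion equations [6] and one-way rings of neurons [7]. There is also a mechanism that could prevent decay. In coupled maps the front velocity can lock to a rational value, as Carretero-González, Arrowsmith and Vivaldi showed [8]. Coutinho and Fernandez developed the general theory of a single front [9]. Numerical work and finite-rank approximations indicate that complex travelling patterns occur at only one velocity [10]. To our knowledge, the fate of a noisy signal at infinite distance has not been determined.

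Our goal is to determine it. We prove that undamped propagation is possible exactly when the front velocity is locked. No small parameter or Diophantine condition is needed. We do need the map to increase between the two uniform states. For the Bellows map this permits $1<r<4\sqrt2-4$. The value $r=2$ used in [5] is not covered.

Section II describes the network, states the criterion and derives estimates for moving domains. Section III treats locked fronts. Section IV contains the main argument, which shows that unlocked fronts cannot sustain any signal. Section V gives the conclusions.

## II. Signal propagation in an infinite one-way coupled network

### A. Description of the network model

The network is

$$
x^{(1)}_{n+1}=F(x^{(1)}_n)+f\cos\omega n+\sqrt D\,\xi(n),\qquad
x^{(i)}_{n+1}=F(x^{(i)}_n)+\delta x^{(i-1)}_n\quad(i\ge2). \tag{1}
$$

The $\xi(n)$ are independent standard Gaussian variables, $f,D>0$, $0<\omega<\pi$ and $0<\delta<1$. The map $F$ is odd, bounded and $C^1$, with bounded derivative and $F'(0)>1$. Put $B=\sup|F|/(1-\delta)$. We assume:

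**(H1)** For some $R>B$, the derivative $F'$ is positive and strictly decreasing on $[0,R]$.

The stable uniform states are then $\pm a$, where $F(a)=(1-\delta)a$. Let $h=\max_{x\ge0}[F(x)-x]$, attained at $x_b$. An input of modulus at most $h$ cannot switch a unit, so $f<h$ is subthreshold. We also assume that a unit at $a$ can switch its successor:

**(H2)** $\delta a>h$.

Since $\delta a$ increases with $\delta$, this condition reads $\delta>\delta_c$. For $F=\tanh(rx)$ with $r>1$, both assumptions hold on all of $(\delta_c,1)$. For the Bellows map, substitution shows that they hold when

$$
\tfrac12\left(\sqrt{r^2+8r}-r-2\right)<\delta<1-\tfrac r2 .
$$

We use the response amplitude of [5], together with the *activity* of a unit:

$$
Q_i=\lim_{N\to\infty}\frac{2}{fN}\Big|\sum_{n\le N}x_n^{(i)}e^{-\mathrm i\omega n}\Big|,\qquad
A_i=\lim_{N\to\infty}\frac1N\sum_{n\le N}\big|x^{(i)}_{n+1}-x^{(i)}_n\big| . \tag{2}
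$$

Summation by parts gives $Q_i\le A_i/[f\sin(\omega/2)]$.

Set $y^i_k=x^{(i)}_{k+i}$ and $\delta y^0_k=f\cos\omega k+\sqrt D\,\xi(k)$. Then

$$
y^i_k=(\mathcal Fy)^i_k:=F(y^i_{k-1})+\delta y^{i-1}_k , \tag{3}
$$

and therefore

$$
y^i_k=\delta^iy^0_k+\sum_{j=1}^i\delta^{i-j}F(y^j_{k-1}),\qquad |y^i_k-\delta^iy^0_k|\le B. \tag{4}
$$

We call $i$ the row, counted downwards, and $k$ the column. The site $(i,k)$ has a left parent $(i,k-1)$ and an upper parent $(i-1,k)$. A *path* is a sequence of sites, each a parent of the next.

The operator $\mathcal F$ preserves order for values in $[-R,R]$. The iterates of $F(x)+\delta x$ starting from $R$ decrease to $a$. Hence, if all ancestors of a site up to generation $n$ have values in $[-R,R]$, then at that site

$$
|y|\le a+o(1)\qquad(n\to\infty). \tag{5}
$$

By (4), for $j\le i$ the variable $x^{(j)}_{n+i}$ is a multiple of $\xi(n+i-j)$ plus a bounded term determined earlier. The $i$-step transition density of the first $i$ units therefore has a positive lower bound independent of the initial state and phase. By Doeblin's theorem, the limits (2) are given by expectations in a unique two-sided regime. We work in that regime. It is stationary and ergodic in $k$ when the signal phase is drawn uniformly from the closure of $\omega\mathbb Z$ modulo $2\pi$.

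### B. Fronts and the criterion for undamped propagation

Add a small constant *bias* $\eta$ to the right side of (3). For bounded fields on $\mathbb Z^2$ the equation becomes

$$
y^i_k=\sum_{j\ge0}\delta^j\big[F(y^{i-j}_{k-1})+\eta\big]. \tag{6}
$$

We use the following result of Coutinho and Fernandez [9]. Take a continuous increasing bistable map that contracts near its two stable fixed points, followed by convolution with a probability distribution. This system has a monotone travelling front joining the stable states. Its velocity is unique and depends continuously on the map and the distribution.

Equation (6) has this form, with the map $(F+\eta)/(1-\delta)$ and a geometric distribution. The velocity is positive by Lemma 1(a) below. We thus obtain rising fronts

$$
y^i_k=\phi_\eta(k-\sigma_\eta i),\qquad 0<\sigma_\eta<\infty ,
$$

whose slope $\sigma_\eta$ is continuous in $(\delta,\eta)$. The falling front with bias $\eta$ is $-\phi_{-\eta}$. Write $\sigma=\sigma_0$. The front velocity in (1) is $1/(1+\sigma)$.

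If $\eta>\eta'$, the limits of $\phi_\eta$ exceed those of $\phi_{\eta'}$. A translate of the first front then lies above the second in one column, and by (6) in all later columns. Hence $\sigma_\eta\le\sigma_{\eta'}$.

We call the coupling $\delta$ **locked** if $\sigma_\eta=\sigma_{-\eta}$ for some $\eta>0$.

**Theorem.** Assume (H1) and (H2).

**(a)** If $\delta$ is not locked, then $A_i\to0$ and $Q_i\to0$ as $i\to\infty$, for all $f$, $\omega$ and $D>0$.

**(b)** If $\delta$ is locked, then $\liminf_i A_i>0$ for all $f$, $\omega$ and $D>0$. Moreover, for every $\epsilon>0$ there are $f<h$, $\omega$ and $D>0$ such that

$$
\liminf_{i\to\infty}Q_i>\max\Big\{Q_1,\ (1-\epsilon)\frac{4a}{\pi f}\Big\}.
$$

**(c)** The locked couplings form an open set, on which $\sigma$ is rational and locally constant. Every interval of couplings on which $\sigma$ is not constant therefore contains uncountably many couplings of type (a). This includes every interval $(\delta_c,\delta_c+\epsilon)$.

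### C. Motion of domains

Fix $\alpha<a$ so close to $a$ that $\delta\alpha>h$ and $\lambda:=F'(\alpha)+\delta<1$. A site is *plus* if $y\ge\alpha$ and *minus* if $y\le-\alpha$. Each statement about plus sites has a counterpart for minus sites. Put

$$
\alpha'=\tfrac12(\alpha+a),\qquad \gamma=\min\{F'(R),\delta\},\qquad G(x)=\frac{x-F(x)}{\delta}.
$$

We have $G(x)<x$ on $(0,a)$ and $G(x)\ge-h/\delta$ for $x\ge0$. The letters $c,C$ denote positive constants, and harmless rounding to integers is suppressed.

**Lemma 1.** There are integers $n_0,n_1$ such that the following hold whenever $|y|\le R$ and $|y-\mathcal Fy|\le\varepsilon$, with $\varepsilon$ small.

(a) If row $i$ is plus on $[p,q]$, then row $i+1$ is plus on $[p+n_0,q]$.

(b) If all ancestors of a site up to generation $n$ are plus, then $|y-a|\le C(\lambda^n+\varepsilon)$ there.

(c) If $\delta y^i_k\ge\varepsilon-h$ on $[p,q]$, and $y^j_p\ge x_b$ for $i<j\le i+n_0$, then row $i+n_0$ is plus on $[p+C,q]$.

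(d) Suppose that rows $i-n_1,\dots,i$ are plus at $p$, and that on $[p,q]$ each first increases and then decreases, in the weak sense. If $y^i_q>-\alpha$, then row $i$ is plus on $[p,q-n_1]$.

*Proof.* (a) The function $F(x)+\delta\alpha-x$ is positive on $[-R,\alpha]$. The lower row therefore reaches $\alpha$ in boundedly many steps and stays above it.

(b) Each generation contracts the distance from $a$ by $\lambda$, up to the error $\varepsilon$.

(c) Since $F(x_b)-h=x_b$, these rows stay above $x_b$. On $[x_b,\alpha]$ we have $F(x)+\delta x-x\ge3c$, and $F(x)-x$ decreases beyond $x_b$. So if one row is at least $m\in[x_b,\alpha]$, the next reaches $\min(\alpha,m+c)$ in boundedly many steps and stays above it. Iterate this bound.

(d) By the assumed shape, a lower bound not exceeding $\alpha$ at a site $k$ holds on all of $[p,k]$. Each row has variation at most $4R$. Among any $n$ consecutive sites there is thus a site $k'$ with $|y^j_{k'}-y^j_{k'-1}|\le4R/n$. There,

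$$
y^{j-1}_{k'}\ge G(y^j_{k'})-C(1/n+\varepsilon).
$$

Now $G(x)\ge x+c$ on $[-\alpha,-h/(2\delta)]$, while $G(x)\ge-h/\delta>-\alpha$ for larger $x$. Fix $n$ large and move upwards from $(i,q)$, going at most $n$ columns left per row. The values remain above $-\alpha$, and they exceed $-h/(2\delta)$ at least once in every $C$ rows. Apply (c) from the first such row at least $n_0$ above $i$, and then apply (a). ∎

Part (d), applied to translates of $-\phi_\eta$, bounds the width of the fronts uniformly. The argument of (b) then shows that, suitably centred, they approach their limits exponentially, uniformly in small $\eta$. Fix $\rho$ such that $|\phi_\eta(t)|\ge\alpha'$ for $|t|\ge\rho$.

From now on $\eta>0$ is small and $M=C_0\ln(1/\eta)$, with $C_0$ large. We consider fields satisfying

$$
|y-\mathcal Fy|\le\eta^2,\qquad |y|\le a+\eta^2 . \tag{7}
$$

The next lemma is a front comparison in the manner of Fife and McLeod [11]. Its second case expresses the attraction of an edge by a nearby site that is not minus.

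**Lemma 2.** There is $c_0>0$ with the following property. Let $\psi$ be a rising or falling front with centre $m(i)$. Let $S$ be the strip $0\le i\le T$, $|k-m(i)|\le M'$, where $M'\ge M$. Suppose that $y$ satisfies (7) on $S$ and its lateral parents, and that

(i) $y\ge a-\eta$ at the lateral parents on the plus side of $\psi$;

(ii) in rows $i\le M$ of $S$, the field $y$ is plus wherever $\psi>-\alpha$.

Suppose either that $\psi$ has bias $-\eta$, or that it has bias $+\eta$ and

(iii) every row $i<T$ has a site within $c_0\ln(1/\eta)$ of $m(i)$ at which $\psi\le-\alpha'$ and $y>-\alpha$.

Then $y$ is plus at every site of $S$ where $\psi\ge\alpha'$.

*Proof.* Let $\Delta=(\psi-y)_+$. Call a site *safe* if $\Delta=0$, or if $y$ and $\psi$ are both plus or both minus there. At a site whose left parent is safe,

$$
\Delta\le\big(\lambda\max_{\text{parents}}\Delta+\text{bias}+\eta^2\big)_+ . \tag{8}
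$$

The lateral parents and the rows $i\le M$ are safe.

For bias $-\eta$, the limits of $\psi$ lie below $\pm a-\eta$. Thus $\Delta=0$ at the lateral parents. By (8), $\Delta$ vanishes in row $M$, and hence in all later rows.

For bias $+\eta$, we have $\Delta\le C\eta$ at the lateral parents. So (8) gives $\Delta\le A\eta$ in rows $M/2$ to $M$, for a constant $A\ge2/(1-\lambda)$. We extend this bound site by site. It suffices to show that the left parent $z$ of the next site is safe.

This is clear if $|\psi(z)|\ge\alpha'$. Otherwise $z$ is within $\rho$ of the centre. The slope is bounded below, so one of the sites in (iii) is joined to $z$ by a path in $S$ of length $n\le Cc_0\ln(1/\eta)\le M/2$. At each step of this path, $y-\psi$ is at least $\gamma$ times its previous value, less $C\eta$. For small $c_0$ this gives

$$
(y-\psi)(z)\ge\gamma^n(\alpha'-\alpha)-C\eta\ge0 .
$$

Thus $z$ is safe, and $\Delta\le A\eta<\alpha'-\alpha$ persists. ∎

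**Lemma 3.** If $y$ satisfies (7) and row $0$ is plus on $[p,q]$, then row $i$ is plus on

$$
[\,p+\sigma_{-\eta}i+CM,\ \ q+\sigma_\eta i-CM\,].
$$

Condition (7) is needed only within $O(M)$ of these intervals.

*Proof.* Lemma 1(a) controls the first $2M$ rows. Starting in row $M$, apply Lemma 2 to $\phi_{-\eta}$ and $-\phi_\eta$, with $M'=M$. Centre them a large multiple of $M$ inside the two ends, so that (ii) holds. While the centres remain a large multiple of $M$ apart, (i) follows row by row from Lemma 1(a,b). ∎

The lemma also holds for half-lines. Fixing a small $\eta$, letting $W\to\infty$ and using the continuity of $\sigma_\eta$ gives the following consequence, provided the errors in (7) tend to zero.

**(T)** Over $O(W)$ rows, a plus interval of length at least $W$ is transported with slope $\sigma$ and loses $o(W)$ at each end.

## III. Signal propagation with locked fronts

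### A. The set of locked couplings

We prove part (c). Suppose that $\sigma_\eta=\sigma_{-\eta}$ at $\delta$. For $\delta'$ near $\delta$, the front $\phi_\eta$ is a strict supersolution for the parameters $(\delta',\eta/2)$. Likewise $\phi_{-\eta}$ is a strict subsolution for $(\delta',-\eta/2)$. Comparison in (6) gives

$$
\sigma_\eta(\delta)\le\sigma_{\eta/2}(\delta')\le\sigma_{-\eta/2}(\delta')\le\sigma_{-\eta}(\delta).
$$

Hence $\delta'$ is locked, with the same slope.

Suppose that this slope is irrational. Take right-continuous profiles, and slide $\phi_\eta$ as far right as possible subject to $\phi_\eta\ge\phi_{-\eta}$. The front equations then give $\phi_\eta\ge\phi_{-\eta}+2\eta$.

Choose $t_*$ so that $\phi_\eta$ is continuous at every point of $t_*+\sigma\mathbb Z$. For some $u>0$ we have $\phi_\eta(t-u)\ge\phi_{-\eta}(t)$ on that set. By (6), this inequality extends to the dense set $t_*+\sigma\mathbb Z+\mathbb N$, and therefore to all $t$. This contradicts the choice of translate.

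Finally, $\sigma\to\infty$ as $\delta\downarrow\delta_c$. Indeed, let $x_*>x_b$ be the positive fixed point of $F$. In a rising front, a unit stays below $-x_*$ until its predecessor becomes positive. Its input is always at most $\delta a$, which tends to $h$. Since $-x_b$ is a fixed point of $F+h$, its time to reach zero diverges. Part (c) now follows from the continuity of $\sigma$.

Locked couplings do occur. Take $F=\tanh(rx)$ with $1/2<\delta<1/\sqrt2$ and $r$ large. Consider a column that is at least $c$ for $i\le0$ and at most $-c$ for $i\ge1$. Equation (6) maps it close to $(2\delta^{\max(i,0)}-1)/(1-\delta)$. The sign change thus advances exactly one row per column for every small bias. Comparison gives $\sigma_\eta=1$ for all small $|\eta|$.

### B. Undamped and enhanced response

We prove part (b). Fix a small $\eta$ with $\sigma_{\pm\eta}=\sigma$. The event that $|y^0_k|\le\ell+|k|$ for all $k$ has probability tending to one as $\ell\to\infty$. On this event, (4) and (5) give (7) for $i\ge C\ln\ell$ and $|k|=O(\ell+i)$.

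By Lemmas 1(a) and 3, a plus or minus interval in $[0,2\ell]$ in a fixed row then reappears in every deeper row $i$. It is shifted by $\sigma i$ and shortened by $O(\ln\ell)$, **uniformly in $i$**.

Call a set of consecutive columns a *quiet stretch* if $y^0_k\in[\alpha,B]$ throughout, or $y^0_k\in[-B,-\alpha]$ throughout. By (4), these entire columns lie in $[-B,B]$, so Lemma 1(a) applies from row $0$. Two adjacent quiet stretches of opposite sign and length $\ell$ occur with positive probability, jointly with the event above. Every deep row then has a plus and a minus site in a prescribed window of length $2\ell$. Hence $\liminf A_i>0$.

For the response amplitude we use an exponentially long period, as in Freidlin's treatment of stochastic resonance [12]. Fix a small $\kappa>0$, put $\mu=\kappa^2h^2/4$, and take $0<\varepsilon\ll\mu$. Let

$$
f=h-\varepsilon,\qquad \ell=2\pi/\omega=\lceil e^{\mu/D}\rceil,\qquad D\to0 .
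$$

With probability tending to one, $\sqrt D|\xi|\le\kappa h$ throughout any two given periods. All these columns then lie in $[-B,B]$.

Near a maximum of the signal we have $f\cos\omega k\ge h-2\varepsilon$. Noise values in $[3\varepsilon,4\varepsilon]$ then give an input of at least $h+\varepsilon$. Under such an input, a unit rises by at least $\varepsilon$ per step until it exceeds both $x_b$ and $(h+\varepsilon)/\delta$. Here we use $F(h/\delta)+h>h/\delta$, which follows from (H2). Its successor then receives an input of at least $h+\varepsilon$ as well.

Thus $C/\varepsilon$ successive such noise values raise the first $n_0$ rows above $x_b$. They have probability at least $e^{-C'\varepsilon/D}$. Since $\varepsilon\ll\mu$, they occur within an arbitrarily small fraction of the period after the maximum, with probability tending to one.

The input stays above $-h$ until $\cos\omega k$ falls to $-1+\kappa$. By Lemma 1(c), row $n_0$ is plus for a half-period, apart from a fraction $O(\sqrt\kappa)$. It is minus on the other half, with the same exception. The uniform transport above and Lemma 1(b) make every deep row close to a delayed square wave of height $a$. Therefore

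$$
f\liminf_i Q_i\ge 4a/\pi-O(\sqrt\kappa)-o(1).
$$

The first unit has modulus at most $a_1+o(1)$ in probability, where $a_1-F(a_1)=(1+\kappa)h$. Thus $fQ_1\le4a_1/\pi+o(1)$. By (H2), $a-a_1$ stays bounded away from zero as $\kappa\to0$. This proves part (b).

## IV. Loss of the signal with unlocked fronts

Suppose that $\limsup A_i>0$. We first show that a positive density of domains then survives forever. We insert one very wide domain among them, as in finite-energy arguments in percolation [13]. We then show that, without locking, one of its edges must drift relative to the surviving domains, which is impossible.

### A. Surviving paths

Let $\nu_i(s)$ be the probability that $s$ lies between $y^i_0$ and $y^i_1$. Then $A_i=\int\nu_i(s)\,ds$. By (4) and (5), $\mathbb E(|y^i_0|-a)_+\to0$. Hence there are $c>0$, rows $i_n\to\infty$ and levels $s^n_{i_n}$ with

$$
|s^n_{i_n}|\le a-c,\qquad \nu_{i_n}(s^n_{i_n})\ge c .
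$$

Extend each level upwards by $s^n_{i-1}=G(s^n_i)$. This gives a solution of (3) independent of $k$. After boundedly many steps it lies in the $G$-invariant interval $[-h/\delta,h/\delta]$. Along a subsequence we obtain a limiting static solution $s$ with $|s_i|\le h/\delta$.

Colour a site *high* if $y^i_k>s_i$ and *low* otherwise. High sites are not minus, and low sites are not plus. Ties have probability zero. By (4), all runs of one colour in a row are finite. If $|y^i_{k-1}|\le R$, the site $(i,k)$ has a parent of its own colour. This is a lattice form of the zero-number principle [14].

For the moment colour by $s^n$. One site from each run in row $i_n$ gives a set of alternating colours with density at least $c$. Move each site to the start of its run and then to its upper parent. This preserves its colour, unless the left parent at the start of the run lies outside $[-R,R]$. Discarding these exceptions and restoring alternation costs density at most $2\,\mathbb P(|y^i_0|>R)$, which is summable in $i$.

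Thus, for a fixed large $i_*$, the site $(i_*,0)$ starts a high path to row $i_n$ with probability at least $c/4$. The same holds for low paths. Let $n\to\infty$, first with the final row fixed. Finiteness of runs and König's lemma give infinite paths for the colouring by $s$. By ergodicity, both colours occur with positive density.

Choose in a stationary way infinite high paths $\Gamma_j$, $j\in\mathbb Z$, with an infinite low path between each consecutive pair. Paths of opposite colours cannot cross. If $t_j(i)$ is the first column of $\Gamma_j$ in row $i$, then $t_j(i)$ strictly increases with $j$. Label the paths so that $t_{-1}(i_*)<0\le t_0(i_*)$.

### B. Insertion of a wide domain

Put $K_i=e^{i^2}$ and $\mathcal D=\{(i,k):|k|\le K_i\}$. A quiet stretch of length $Ci$ has probability at least $e^{-C'i}$. By Borel–Cantelli, the following hold almost surely for all large $i$:

- $[K_i/2,K_i]$ contains quiet stretches of both signs and of length $Ci$, for any prescribed $C$;
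- $|y^0_k|\le i^2$ for $|k|\le K_{i+2}$.

At the end of such a stretch, rows $1,\dots,i$ are all plus or all minus. This blocks paths of the opposite colour. Every infinite path of one colour therefore eventually lies in $\mathcal D$. Also, $|y|\le a+o(1)$ in $\mathcal D$ as $i\to\infty$.

The next construction uses asymptotic coupling [15] to deal with the rare excursions outside $[-R,R]$.

**Lemma 4.** For each $i_0$ there is a field $\tilde y$ whose law is absolutely continuous with respect to that of $y$. Almost surely, for all large $i_0$, its row $i_0$ is plus on $[0,K_{i_0}]$, and

$$
-R\le y\le\tilde y\le R\quad\text{in }\mathcal D\cap\{i\ge i_0\}.
$$

*Proof.* Keep the columns $k<0$, and set $\tilde y^0_k=y^0_k+u_k$ for $k\ge0$. For $k\le K_{i_0}$, choose $u_k$ so that $\tilde y^{i_0}_k=B+\delta^{i_0}y^0_k$. Then run stages $m=i_0,i_0+1,\dots$, choosing $u_k$ in stage $m$ so that $\tilde y^m_k=y^m_k$. By (4), each $u_k$ is determined by the preceding columns.

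Solving (3) for the upper parent shows that, after $m+1$ columns of stage $m$, rows $0,\dots,m$ of the two fields agree. In particular $u_k=0$. End the stage at the first $k\ge K_{m+1}$ at which this has happened and

$$
|\tilde y^{m+1}_k-y^{m+1}_k|\le C^{-m}.
$$

For large $C$, the same backward relation bounds the at most $m+2$ nonzero shifts of the next stage by $2^{-m}$. So $\sum u_k^2$ has a deterministic bound. Girsanov's theorem gives absolute continuity.

A quiet stretch of length proportional to $m$ contracts the difference in row $m+1$ below $C^{-m}$. Stage $m$ therefore ends by $K_{m+2}$. During that stage, (4) keeps row $m$ in $[-R,R]$, and (3) does the same for all deeper rows of both fields. The initial phase is treated in the same way. Order in these rows follows by induction on the columns. Since stage $i+1$ starts after $K_i$, this covers $\mathcal D$. ∎

Let $H_i$ be the high run of $\tilde y$ in row $i$, taken within $\mathcal D$, that contains $t_0(i)$. A site with two high parents is high. Consequently, high paths that share a run once share a run forever. Likewise, a plus interval in row $i+1$ that overlaps $H_i$ lies in $H_{i+1}$.

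For any given $J_0$ and all large $i_0$, the runs $H_i$ therefore contain $\Gamma_0,\dots,\Gamma_{J_0}$ for all $i\ge i_0$. In particular, they have length at least $J_0$.

Because $\delta s_i\ge-h$, Lemma 1(a,c) gives a constant $L$ with the following property.

**(F)** If row $i$ is plus on $[p,p+L]$ and high on $[p,q]$, then row $i+n_0$ is plus on $[p+L,q]$.

Call a plus interval of length $L$ a *seed*. We claim that every $H_i$ contains a seed when $J_0$ is large.

Fix a small $\eta$, then $\ell\gg M+L$, and then $J_0\gg\ell$. Start from a plus interval of length $\ell$ near column $0$, a bounded number of rows below $i_0$, where (7) holds. Repeat the proof of Lemma 3, using $\phi_\eta$ at the left end. Both fronts now have slope $\sigma_\eta$. A plus interval of length $\ell/2$ thus persists as long as (iii) holds.

Condition (iii) holds whenever $H_i$ extends $\rho+1$ columns to the left of the left centre. In the first row where it does not, $H_i$ extends at least $J_0-\rho-2$ columns to the right of that centre. Then (F) produces a new plus interval of length $\ell$, and we restart. Lemma 1(a) supplies seeds in the intervening rows. All these intervals move at bounded speed and so remain in $\mathcal D$. This proves the claim.

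By absolute continuity, with positive probability $y$ itself has an infinite high path, starting in some fixed row, all of whose runs contain seeds. By ergodicity such paths have positive density. **From now on we choose the $\Gamma_j$ among these seeded paths**, enlarging $i_*$ accordingly.

### C. A wide domain among narrow domains

This is the only step that uses the absence of locking.

**Lemma 5.** Suppose that $\delta$ is not locked. There are constants $\beta,C_1>0$ such that, for each large $W$, one can choose positive integers $w,T$ and a side, left or right, with the following property.

Let $Z$ be an interval of length at least $C_1W$, and put $Z_i=Z+\sigma i$. Within distance $2C_1W$ of $Z_i$, for $-w\le i\le T$, let $y\le\tilde y$ solve (3) with $|y|,|\tilde y|\le a+e^{-C_1W}$. Suppose that row $-w$ of $\tilde y$ is plus on $Z_{-w}$.

(a) Each of these rows of $\tilde y$ is plus on $Z_i$ shortened by $C_1W/4$ at both ends.

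(b) Suppose also that, in rows $0$ and $T$, the field $y$ has no plus or minus interval of length $\beta W$ within distance $C_1W$ of $Z_i$. Then the plus interval of $\tilde y$ in row $T$ extends $W/8$ beyond $Z_T$ on the chosen side.

*Proof.* **Constants.** Put $\eta=e^{-3W/c_0}$ and $g=\sigma_{-\eta}-\sigma_\eta>0$. Then $M=O(W)$. By Lemma 3, over at most $3W/g$ rows, each end of a plus interval loses at most $C_2W$ relative to slope $\sigma$.

Put $V=(2C_2+1)W$ and $\zeta=e^{-C_3W}$. Take $C_3$ so large that $\zeta\le\eta^2$ and $2\zeta\le(a-\alpha)\gamma^V$. The constant $C_1$ is chosen last, larger than all the others.

Since $y\le a+\zeta$, Eq. (3) gives

$$
a+\zeta-y^i_k\ge\gamma\,(a+\zeta-y^i_{k-1}). \tag{9}
$$

Define $b=a-\zeta$ and $b'=a-\frac12(a-\alpha)\gamma^{\beta W}$. By (9), a site with $y>b$ ends a plus interval of length $V$. A site with $y>b'$ ends one of length $\beta W$.

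**A reference pulse.** Let $w$ be a large multiple of $W$. Define a field $P$ by

$$
P^0_k=\begin{cases}-a-\zeta,&0\le k\le W,\\ b',&\text{elsewhere in }[-w,W+w],\\ b,&\text{otherwise,}\end{cases}
\qquad P=\min(b,\mathcal FP)\quad(i\ge1),
$$

with $P=b$ for $k<-w$. This field satisfies (7).

Each row of $P$ first decreases and then increases. Indeed, the increment at a site is a nonnegative combination of the increments at its parents, and the increments vanish far to the left.

We claim that row $i$ of $P$ is plus outside

$$
\big[-\tfrac12W+\sigma_{-\eta}i-\rho,\ \ \tfrac32W+\sigma_\eta i+\rho\big], \tag{10}
$$

and that $P=b$ for $|k-\sigma i|\ge U$, where $U$ is a large multiple of $w$.

We prove both claims by induction on the row. At a site with plus parents,

$$
b-P\le\big(\lambda\max_{\text{parents}}(b-P)-(1-\lambda)\zeta\big)_+ .
$$

Iterating this over $O(W)$ generations proves the second claim. The required ancestors are plus by the preceding rows and Lemma 1(a), and those in row $0$ equal $b$.

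For the first claim, apply Lemma 2 to the two fronts of bias $+\eta$ whose centres start at $-W/2$ and $3W/2$. For sufficiently wide strips, (i) follows from the second claim. Condition (ii) follows from (T). For (iii), take the site at distance $5W/2$ from the centre on its minus side. It lies outside (10) and is therefore plus. This completes the induction.

**One side of the pulse moves inwards.** Let $T$ be the first row in which $P$ is not minus throughout the core $\sigma i+[W/4,3W/4]$. Lemma 1(a) and (10) give

$$
cW\le T\le3W/g .
$$

By Lemma 1(a), row $T$ is still minus on the core except within $C$ of its ends. So it has a non-minus site $k_1$ near one end.

Suppose that this is the left end. The minus sites of each row form an interval. By Lemma 1(a), rows $T-n_1,\dots,T$ have no minus site to the left of $k_1-n_0n_1$, so they decrease there. Lemma 1(d) gives

$$
P^T_k\ge\alpha\qquad(k\le\sigma T+W/4-C). \tag{11}
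$$

If $k_1$ is near the right end, apply Lemma 1(d) to $-P$, starting from the middle of the core. This gives

$$
P^T_k\ge\alpha\qquad(k\ge\sigma T+3W/4+C). \tag{12}
$$

Choose the right side of $Z$ in case (11) and the left side in case (12). Part (a) follows from (T) over the first $w$ rows and from Lemma 3 over the next $T$ rows.

**Comparison.** In case (11), translate the columns so that $Z$ ends at $W/10$. By (T), Lemma 3 and Lemma 1(b),

$$
\tilde y^0_k\ge P^0_k\quad(-2U\le k\le W),\qquad
\tilde y^i_k\ge b\quad(-2U\le k-\sigma i\le-U,\ 0\le i\le T). \tag{13}
$$

Here $\beta$ is chosen small, so that depth $W/10$ inside the plus interval ensures $\tilde y\ge b'$. The ratio $w/W$ is chosen large, so that depth $w$ ensures $\tilde y\ge b$.

Under the hypothesis of (b), we have $y\le b$ for $|k-\sigma i|\le2U$ and $0\le i\le T$. Otherwise (9) would give a plus interval of length $V$, which would reach row $T$ with length at least $W$. Similarly, $y\le b'$ in this part of row $0$.

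There is also a non-minus site $z$ of $y$ near the middle of the core in row $T$. There $y>P$. At any site with $P<y\le b$ we have $P=\mathcal FP$, so some parent also has $y>P$. Tracing parents from $z$ gives a path that stays in $\{P<b\}$ and reaches row $0$ inside $[0,W]$. Along this path $\tilde y\ge y>P$.

Consider the region between this path and the line $k=\sigma i-U$. We have $\tilde y\ge P$ on the path, and by (13) on the rest of its boundary. Since $P\le\mathcal FP$, induction gives $\tilde y\ge P$ throughout the region. By (11), the plus interval extends beyond $Z_T$ by at least

$$
W/4-W/10-C\ge W/8 .
$$

In case (12), let $Z$ begin at $9W/10$. The same argument applies to the region between the path and the line $k=\sigma i+U$. ∎

### D. Decay of the response amplitude

We now prove part (a) of the theorem.

**Large gaps are rare.** Put $d_j(i)=t_{j+1}(i)-t_j(i)$. Under the Palm law, which views the family from a typical path, the gaps and the displacements $t_j(i)-t_j(i_*)$ are stationary in $j$. The displacements divided by $j$ tend to zero in probability. By the ergodic theorem, the mean gap is therefore finite and independent of $i$.

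Choose $N_n\to\infty$ such that the law of $d_0(i)$, averaged over $i\le N_n$, converges. Its limit $\pi_*$ has finite mean. Call row $i$ *bad* if $d_j(i)>\beta W/3$ for some $|j|\le7C_1W$. Let $\Pi(W)$ be the lower limit of the fraction of bad rows up to $N_n$. By Fatou's lemma,

$$
\mathbb E\,\Pi(W)\le(14C_1W+1)\,\pi_*(d>\beta W/3).
$$

This is summable over $W=2^m$. Hence

$$
\Pi(2^m)\to0\quad\text{almost surely.} \tag{14}
$$

The same holds with our original labelling, whose gap law is a size-biased Palm law.

**The inserted domain stops absorbing paths.** Take $\tilde y$ from Lemma 4 with $i_0$ large. By absolute continuity it has infinite low paths on both sides of $\Gamma_0$. They eventually lie in $\mathcal D$, where they are also low for $y$. They confine $H_i$, and from then on no $\Gamma_j$ can cross them.

For all large $i$, the run $H_i$ therefore contains exactly the paths with $j_-\le j\le j_+$, for fixed $j_-\le0<j_+$. The number $J=j_+-j_-$ tends to infinity with $i_0$.

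Let $p(i)$ be the left end of the first seed in $H_i$, and let $q(i)$ be the right end of $H_i$. Since $\Gamma_{j_-}$ is seeded,

$$
t_{j_--1}(i)<p(i)<t_{j_-+1}(i),\qquad t_{j_+}(i)\le q(i)<t_{j_++1}(i). \tag{15}
$$

By (F), row $i+n_0$ of $\tilde y$ is plus on $[p(i)+L,q(i)]$. This interval has length at least $J-L-1$.

**All paths have slope $\sigma$.** Fix $\eta$ and $N$. When $J$ is large, Lemma 3 gives, for all large $i$,

$$
p(i+n_0+N)\le p(i)+\sigma_{-\eta}N+CM,\qquad
q(i+n_0+N)\ge q(i)+\sigma_\eta N-CM .
$$

The quantities $\limsup_i t_j(i)/i$ and $\liminf_i t_j(i)/i$ are monotone and stationary in $j$, and hence independent of $j$. Use (15), and let first $i_0\to\infty$, then $N\to\infty$, and then $\eta\to0$. We obtain $t_j(i)/i\to\sigma$ for every $j$. For each large $i_0$, it follows that

$$
p(i)/i\to\sigma,\qquad q(i)/i\to\sigma. \tag{16}
$$

**The contradiction.** Let $W$ be the power of two with $2C_1W\le J<4C_1W$. Apply Lemma 5 to the plus interval in row $i+n_0$, and put $N=n_0+w+T$. The required bounds on $y$ and $\tilde y$ hold for all large $i$.

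By Lemma 5(a), the windows in Lemma 5(b) lie within $2C_1W$ of the inserted run. They therefore meet only gaps with $|j|\le7C_1W$. In a row that is not bad, every interval of length $\beta W$ in the window contains a high site and a low site. It is thus neither plus nor minus.

If the chosen side is the right one, Lemma 5 gives

$$
q(i+N)-q(i)-\sigma N\ \ge\ \frac W9-C_1W\,\mathbf 1\{\text{row } i+n_0+w\text{ or row }i+N\text{ is bad}\}.
$$

If it is the left one, the same bound holds for $p(i)+\sigma N-p(i+N)$.

Average over $i\le N_n$. The left side telescopes and tends to zero by (16). Therefore $\Pi(W)\ge1/(18C_1)$. Since $W\to\infty$ with $i_0$, this contradicts (14). Hence $A_i\to0$, and so $Q_i\to0$. ∎

## V. Conclusions

For one-way chains satisfying (H1), a coupling strong enough to move a front does not guarantee undamped transmission. If the front velocity is not locked, distant units lose their response to every periodic signal, however weak the noise. This happens at every irrational velocity. If the velocity is locked, long domains travel with a loss independent of distance. A subthreshold signal can then be amplified to nearly the square-wave value $4a/(\pi f)$.

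The damping can be hard to see in a finite chain. By Lemma 3 and the continuity of $\sigma_\eta$, the distance travelled by a long domain grows faster than its duration even without locking. Our proof gives no decay rate.

Several questions remain open. We exhibited locked couplings for the hyperbolic tangent map, but for the Bellows map we proved only that the damped case occurs. At $r=2$ the Bellows map decreases at the uniform states, so the comparison arguments fail and we make no claim there. Multiple couplings also need a different argument, because paths of opposite colours can then cross.

## References

[1] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[2] Y. Zhang, G. Hu and L. Gammaitoni, Phys. Rev. E **58**, 2952 (1998).

[3] C. Yao and M. Zhan, Phys. Rev. E **81**, 061129 (2010).

[4] S. Rajamani and S. Rajasekar, *Signal amplification by unidirectional coupling of oscillators*, arXiv:1404.5397.

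[5] S. Rajamani and S. Rajasekar, *Enhanced signal propagation in a network with unidirectional and random couplings*, arXiv:1404.5400.

[6] J. Carr and R. L. Pego, Comm. Pure Appl. Math. **42**, 523 (1989).

[7] Y. Horikawa and H. Kitajima, Physica D **238**, 216 (2009).

[8] R. Carretero-González, D. K. Arrowsmith and F. Vivaldi, Physica D **103**, 381 (1997); Phys. Rev. E **61**, 1329 (2000).

[9] R. Coutinho and B. Fernandez, *Fronts in extended systems of bistable maps coupled via convolutions*, Nonlinearity **17**, 23 (2004).

[10] B. Fernandez, B. Luna and E. Ugalde, Phys. Rev. E **80**, 025203(R) (2009); B. Fernandez, *Selective chaos of travelling waves in feedforward chains of bistable maps*, arXiv:1811.08310.

[11] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[12] M. I. Freidlin, Physica D **137**, 333 (2000).

[13] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

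[14] S. Angenent, J. Reine Angew. Math. **390**, 79 (1988).

[15] M. Hairer, Probab. Theory Relat. Fields **124**, 345 (2002).
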